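\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lin}[1]{\mathcal{L}(#1)}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\opmatrix}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Triangular Matrices and Domains of\\ Linear Fractional Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Harris's theorem that the domain of a linear
fractional transformation in a space of operators is symmetric and is
homogeneous under affine maps which are compositions of its symmetries.
We represent the points of the domain by triangular operator matrices so that
the symmetries become $z\mapsto yz^{-1}y$. The proof applies to operators
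between Banach spaces. We also show that any two points of the domain lie on
one entire curve, which implies Harris's Liouville theorem.
\end{abstract}

{\bf 0. Introduction.}
This paper gives a short, self-contained proof of the main theorem of
Harris~\cite[Th.~1]{USD}. The theorem concerns a component of the set where
$CZ+D$ is invertible, with $Z$ ranging over a space of operators closed under
one quadratic product. It provides an explicit symmetry $U_Y$ at each point
$Y$ of the component, and it asserts that any point can be moved to any other
by an affine map which is a composition of these symmetries.

After a normalization, we attach to each point a triangular $2\times2$
operator matrix. The hypothesis then says that a certain space of matrices is
closed under squares, and $U_Y$ becomes $z\mapsto yz^{-1}y$. In this form it is
evident that the symmetries are involutions and that a composition of two of
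them is affine. Homogeneity follows because $Y\mapsto U_Y(Z)$ has derivative
$2I$ at $Y=Z$. In the last section we use the same derivative to join any two
points by an entire curve.

The original proof obtains the invariance of the domain from a mapping theorem
for general linear fractional transformations~\cite[Prop.~5]{LFT}. It solves
$U_Y(Z)=W$ for nearby points with an operator square root, places the solution
in the domain by means of~\cite[Lemma~6a]{LFT} and a homotopy, and repeats this
along a subdivided curve. Our proof needs none of these steps.

The closest later work is Jordan theoretic. Bertram~\cite[Th.~2.3]{bertram}
shows that the elements of a Jordan pair which are quasi-invertible with
respect to a fixed element form a symmetric space. He adjoins an identity to a
homotope algebra and translates by that identity, and this is also the idea
behind our matrices. For the corresponding groups in the associative case and
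their affine realization, see Bertram and Kinyon~\cite{BK}.
Loos~\cite{loos96} proves that the identity component of the invertible
elements of a Banach Jordan algebra is a single orbit under the quadratic maps
of exponentials. (See also~\cite[\S2]{peralta}.) Deducing transitivity from the
openness of orbits is standard for symmetric spaces; compare~\cite{loos69}.

A proof assembled from these results would rest on the theory of Jordan
homotopes and inverses, including the fundamental formula. It would also have
to compare Jordan invertibility with operator invertibility, which differ in
general. (See Example~1 below.) Our contribution is to carry out the whole
argument in an algebra of operator matrices, where the associative law takes
the place of that theory. No result of the papers just mentioned is assumed.

In what follows, $H$ and $K$ are complex Banach spaces; in~\cite{USD} they are
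Hilbert spaces. The bounded operators from $H$ to $K$ are denoted by
$\Lin{H,K}$, or by $\Lin{H}$ if $K=H$, and $\A$ is a closed complex subspace of
$\Lin{H,K}$. We write $\Comp_x S$ for the component of a set $S$ which contains
$x$. Besides the Neumann series and the holomorphy of inversion, we use two
textbook facts about a holomorphic map $f$ from a connected open subset of a
Banach space into a Banach space. If $f$ vanishes near one point, then $f$
vanishes identically (the identity theorem~\cite[Th.~3.16.4]{HP}). If the
Fr\'echet derivative $f'(x)$ is invertible, then $f$ takes each neighborhood of
$x$ onto a neighborhood of $f(x)$ (the inverse function
theorem~\cite[(10.2.5)]{dieu}).

\bigskip
{\bf 1. Symmetry and Affine Homogeneity.}
Fix $C\in\Lin{K,H}$, $D\in\Lin{H}$ and $Z_0\in\A$ with $CZ_0+D$ invertible.
Assume that $X_0=(CZ_0+D)^{-1}C$ satisfies
\begin{equation}\label{hyp:eq}
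ZX_0Z\in\A\qquad\text{for all }Z\in\A.
\end{equation}
Following~\cite{USD}, we call the connected open set
\[
\D=\Comp_{Z_0}\{Z\in\A:\ CZ+D\text{ is invertible}\}
\]
the {\em domain of a linear fractional transformation on} $\A$.

\begin{thm}[Harris]\label{main:thm}
For every $Y\in\D$, the formula
\begin{equation}\label{U:eq}
U_Y(Z)=Y-(Z-Y)(CZ+D)^{-1}(CY+D)
\end{equation}
defines a biholomorphic map of $\D$ onto $\D$ with $U_Y\circ U_Y=I$, $U_Y(Y)=Y$
and $U_Y'(Y)=-I$. For every $W_0\in\D$, some composition $\phi$ of an even
number of these maps has the form
\begin{equation}\label{phi:eq}
\phi(Z)=W_0+A(Z-Z_0)B,
\end{equation}
where $A\in\Lin{K}$ and $B\in\Lin{H}$ are invertible. Thus $\D$ is symmetric
and affinely homogeneous.
\end{thm}

Note that (\ref{phi:eq}) is the linear fractional transformation with the
invertible coefficient matrix
\[
\opmatrix{A}{W_0B^{-1}-AZ_0}{0}{B^{-1}}.
\]
Two examples from~\cite{USD} suggest the proof.

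\medskip
{\bf Example 0.}
If $C=0$ and $D=I$, then $\D=\A$ and $U_Y(Z)=2Y-Z$. This is the upper right
entry of $yz^{-1}y$ for
\[
y=\opmatrix{I}{Y}{0}{I},\qquad z=\opmatrix{I}{Z}{0}{I}.
\]

{\bf Example 1.}
Suppose $\A\subseteq\Lin{H}$ contains $I$ and is closed under squares, and take
$C=Z_0=I$ and $D=0$. Then $U_Y(Z)=YZ^{-1}Y$. The passage to a component matters
here. For instance, the bilateral shift is an invertible operator, but its
inverse lies outside the norm closed unital algebra it generates.

\medskip
We reduce the general case to the following version of Example~1.

\begin{lem}\label{G:lem}
Let $\B$ be a complex Banach algebra with identity $1$ and let $\J$ be a closed
complex subspace of $\B$ with $a^2\in\J$ for all $a\in\J$. Put
\[
G=\Comp_1\{z\in1+\J:\ z\text{ is invertible in }\B\}.
\]
Then $yz^{-1}y\in G$ for all $y,z\in G$.
\end{lem}

{\bf Proof.}
If $a,b\in\J$, then $\J$ contains $a\bullet b:=ab+ba=(a+b)^2-a^2-b^2$. By the
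classical identities
\[
2aba=a\bullet(a\bullet b)-a^2\bullet b,\qquad 2a^{n+1}=a\bullet a^n,
\]
it also contains $aba$ and all positive powers of $a$. Hence
\begin{equation}\label{triple:eq}
(1+a)(1+b)(1+a)=1+2a+a^2+b+a\bullet b+aba\in1+\J.
\end{equation}
For $z\in G$ near $1$ we have $z^{-1}-1=\sum_{n\geq1}(1-z)^n\in\J$. The
identity theorem, applied to $z^{-1}-1$ as a map of $G$ into $\B/\J$, gives
$z^{-1}\in1+\J$ for all $z\in G$. Thus by~(\ref{triple:eq}), the continuous map
$(y,z)\mapsto yz^{-1}y$ takes $G\times G$ into the invertible elements of
$1+\J$. Its image is connected and contains $1$, so it lies in $G$.
\hfill$\Box$

\medskip
{\bf Proof of Theorem~\ref{main:thm}.}
Multiplying $C$ and $D$ on the left by $(CZ_0+D)^{-1}$ changes neither $\D$ nor
$U_Y$, and it turns $CZ+D$ into $I+X_0(Z-Z_0)$. Hence after a translation we
may assume that $Z_0=0$, $D=I$ and $C=X_0$.

For $Z\in\A$, define elements of $\B=\Lin{K\times H}$ by
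\[
N(Z)=\opmatrix{0}{Z}{0}{CZ},\qquad
\widehat Z=1+N(Z)=\opmatrix{I}{Z}{0}{I+CZ}.
\]
The map $N$ is a linear homeomorphism of $\A$ onto a closed subspace $\J$ of
$\B$. Since $N(Z)^2=N(ZCZ)$, hypothesis~(\ref{hyp:eq}) says that $\J$ is closed
under squares. The matrix $\widehat Z$ is invertible exactly when $I+CZ$ is,
and then
\[
\widehat Z^{-1}=\opmatrix{I}{-Z(I+CZ)^{-1}}{0}{(I+CZ)^{-1}}.
\]
So $Z\mapsto\widehat Z$ takes $\D$ onto the set $G$ of Lemma~\ref{G:lem}.

Let $Y,Z\in\D$. By the lemma, $\widehat Y\widehat Z^{-1}\widehat Y=\widehat W$
for some $W\in\D$, and the upper right entries give
$W=Y+(Y-Z)(I+CZ)^{-1}(I+CY)=U_Y(Z)$. Thus $U_Y$ maps $\D$ holomorphically into
$\D$ and
\begin{equation}\label{key:eq}
\widehat{U_Y(Z)}=\widehat Y\widehat Z^{-1}\widehat Y.
\end{equation}
Since $y(yz^{-1}y)^{-1}y=z$ in any group, $U_Y$ is its own inverse and hence is
biholomorphic. Directly from~(\ref{U:eq}), $U_Y(Y)=Y$ and, as $E\to0$ in $\A$,
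\begin{equation}\label{der:eq}
U_Y(Y+E)=Y-E+O(\|E\|^2),\quad U_{Z+E}(Z)=Z+2E+O(\|E\|^2).
\end{equation}
The first expansion says that $U_Y'(Y)=-I$.

Let $\Gamma$ be the group of all compositions of an even number of the maps
$U_Y$. The orbit of a point $Z\in\D$ contains $U_Y\circ U_Z(Z)=U_Y(Z)$ for all
$Y\in\D$. By the second expansion in~(\ref{der:eq}) and the inverse function
theorem, it contains a neighborhood of $Z$. Hence the orbits are open. Since
they partition the connected set $\D$, there is only one, so there is a
$\phi\in\Gamma$ with $\phi(0)=W_0$.

Finally, by~(\ref{key:eq}), $U_Y\circ U_0(Z)$ is the upper right entry of
$\widehat Y\widehat Z\widehat Y$, that is,
\[
U_Y\circ U_0(Z)=2Y+YCY+(I+YC)Z(I+CY).
\]
Here $I+CY$ is invertible and $I+YC$ has the inverse $I-Y(I+CY)^{-1}C$. The
maps $U_Y\circ U_0$ generate $\Gamma$, because
$U_Y\circ U_W=(U_Y\circ U_0)\circ(U_W\circ U_0)^{-1}$. Since the maps
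$Z\mapsto R+AZB$ of $\Lin{H,K}$ with $A$ and $B$ invertible form a group,
$\phi$ is the restriction of one of them, and $R=\phi(0)=W_0$.
\hfill$\Box$

\bigskip
{\bf 2. Entire Curves.}
Harris~\cite[Th.~2]{USD} proves that bounded holomorphic functions on $\D$ are
constant by constructing entire curves from $Z_0$ to nearby points. Our last
result removes the restriction to nearby points. Say that $Y,Z\in\D$ are
{\em joined} if there is a holomorphic $f:\C\to\D$ with $f(0)=Z$ and $f(1)=Y$.
This relation is symmetric and is preserved by biholomorphic maps of $\D$.

\begin{thm}\label{curve:thm}
Any two points of $\D$ are joined. Consequently, every bounded holomorphic map
of $\D$ into a Banach space is constant.
\end{thm}

Loos~\cite{loos96} obtains a related result on analytic arcs in the invertible
elements of a Banach Jordan algebra.

\medskip
{\bf Proof.}
Keep the normalization and notation of the previous proof. If $y\in G$ and
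$\|y-1\|<1$, then $a=-\sum_{n\geq1}(1-y)^n/n$ is in $\J$ and $e^a=y$. The
entire curve $\lambda\mapsto e^{\lambda a}$ consists of invertible elements of
$1+\J$ and passes through $1$, so it lies in $G$. Thus $0$ is joined to all
nearby points, and by Theorem~\ref{main:thm} the same holds for every point of
$\D$.

The finite compositions of maps $U_Y\circ U_Z$ with $Y$ and $Z$ joined form a
group. By~(\ref{der:eq}) and the inverse function theorem its orbits are again
open, so it is transitive. Hence given $V,W\in\D$, we may write
\[
W=U_{Y_1}\circ U_{Z_1}\circ\cdots\circ U_{Y_n}\circ U_{Z_n}(V),
\]
where $Z_k=f_k(0)$ and $Y_k=f_k(1)$ for holomorphic maps $f_k:\C\to\D$. Since
$U_Y(Z)$ is holomorphic in $(Y,Z)$,
\[
f(\lambda)=U_{f_1(\lambda)}\circ U_{Z_1}\circ\cdots\circ
U_{f_n(\lambda)}\circ U_{Z_n}(V)
\]
is an entire curve in $\D$, and $f(0)=V$ and $f(1)=W$. If $h$ is bounded and
holomorphic on $\D$, then $h\circ f$ is constant by the classical Liouville
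theorem, so $h(V)=h(W)$.
\hfill$\Box$

\end{document}
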